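\documentclass[a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\title[Blinking and frozen spins in the $\pm J$ model]{Blinking and frozen
spins in the $\pm J$ stochastic Ising model with flipping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

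\begin{abstract}
We study the stochastic Ising model with i.i.d.\ $\pm1$ interactions on a
periodic graph in $\R^d$. Connected sets of at most $k$ spins may flip at once,
and the temperature is zero or decreases fast to zero. For $d\ge2$ we give a
necessary and sufficient condition for the model to be of type $\F$ (all spins
flip finitely often). The condition involves only the graph and $k$, and it can
be checked in finitely many steps. On the cubic lattice $\LL_d$, $d\geq 2$, a
positive density of spins flips infinitely often, for every $k$ and every
temperature profile. This includes the zero-temperature Glauber dynamics of the
$\pm J$ spin glass in dimension $d\ge3$, and settles one half of a problem of
Gandolfi, Newman and Stein. We also prove that a positive density of spins
freezes, so that the type is $\M$, on $\LL_2$ for all $k$ and on $\LL_d$,
$d\ge3$, for all large $k$.
\end{abstract}

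\maketitle

\section{Introduction}

We consider spins $\pm1$ on the vertices of an infinite periodic graph
$G=(V,E)$ in $\R^d$, the main example being the cubic lattice $\LL_d$. The
interactions $\J=(J_e:e\in E)$ are independent, equal to $+1$ with probability
$\alpha$ and to $-1$ otherwise. The initial spins are independent and equal to
$+1$ with probability $\gamma$. Every connected set of at most $k$ vertices
flips at the heat-bath rate of a time-dependent temperature $T(t)\ge0$. For
$k=1$ and $T\equiv0$ this is the zero-temperature Glauber dynamics of the
$\pm J$ model. Flips of connected sets appear in \cite{NS}, and the general
setting is that of Cerqueti and De Santis \cite{CD}.

Following Gandolfi, Newman and Stein \cite{GNS}, a model is of type $\F$ if
almost surely every spin flips finitely often, of type $\I$ if almost surely
every spin flips infinitely often, and of type $\M$ otherwise. We are concerned
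with the following question.
\begin{itemize}
\item[\textbf{(Q)}] \emph{Given $G$ and $k$, what is the type of the model when
$0<\alpha<1$?}
\end{itemize}

Most of the literature has $k=1$ and $T\equiv0$. The homogeneous ferromagnet
with $\gamma=1/2$ is of type $\I$ on $\LL_1$ and $\LL_2$ \cite{Arratia,NNS}. It
is of type $\F$ on $\LL_d$, $d\ge2$, when $\gamma$ is close to one
\cite{FSS,Morris}. Planar and one-dimensional quasi-transitive graphs are
treated in \cite{DL} and \cite{D26}; the second paper shows that the type of
the ferromagnet is decidable in dimension one. Interactions with a continuous
law of finite mean give type $\F$ \cite{NNS}.

In \cite{GNS} the $\pm J$ model on $\LL_2$ is shown to be of type $\M$, by an
argument on planar contours, and the case $d\ge3$ is left open. The difficulty
is that no finite region of $\LL_d$ can shield itself from its surroundings,
since a corner of a box has half of its neighbours outside.

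The closest result for $d\ge3$ known to us is the main theorem of
\cite[Theorem 2]{CD}. It excludes type $\F$ under three hypotheses: the graph
is \emph{$k$-stable} (as $\LL_d$ is for $d\ge2$), $T$ decreases fast to zero,
and $T$ is \emph{strictly positive}. Thermal noise is used there to force a
prescribed configuration in a ball, so the theorem does not apply at zero
temperature.

The contributions of the present paper are the following.
\begin{itemize}
\item[$(i)$] We remove the positivity of the temperature from
\cite[Theorem 2]{CD}. On $\LL_d$, $d\geq2$, we remove every hypothesis on $T$.
In particular, the zero-temperature $\pm J$ model does not fixate in any
dimension.
\item[$(ii)$] For $d\ge2$ we replace $k$-stability by a necessary and
sufficient condition. This proves Conjecture $(i)$ of \cite{CD}, that the type
depends only on $G$ and $k$, as far as type $\F$ is concerned. It also
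disproves Conjecture $(ii)$ of \cite{CD}, that the type is monotone in $k$.
\item[$(iii)$] We answer \textbf{(Q)} on $\LL_2$ for all $k$, and on $\LL_d$,
$d\ge3$, for all $k\ge k_0(d)$. The type is $\M$.
\end{itemize}
We do not prove that some spins freeze on $\LL_d$ when $d\ge3$ and $k<k_0(d)$.
In that range, which includes $k=1$, the choice between $\M$ and $\I$ remains
open.

In more detail, Lemma \ref{lem:energy} shows that at any finite time, and even
at zero temperature, finitely many edges can be switched between satisfied and
unsatisfied without losing absolute continuity. This replaces thermal noise.
Theorem \ref{thm:blinker} uses it to plant a \emph{blinker}, a finite structure
that flips forever.

Theorem \ref{thm:main} is our main result. It states that for $d\ge2$ a blinker
is the only obstruction to type $\F$. Theorem \ref{thm:anyT} treats the cubic
lattice with an arbitrary temperature profile.

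In Section \ref{sec:F} we construct interactions that force a spin to freeze.
Theorem \ref{thm:two} uses a sparse lattice of frustrated plaquettes in
$\LL_2$. Theorem \ref{thm:high} uses ferromagnetic blocks of $\LL_d$ joined by
interactions of alternating sign. The last section lists some open problems.

\section{Definitions and first properties}

\subsection{Graphs}

A \emph{$d$-graph} is a connected graph $G=(V,E)$ with $V\subset\R^d$ which is
invariant under the translations of $\Z^d$, has finite degrees $d_v$, and has
finitely many vertices in each bounded region. For $A\subset V$ let $\nabla A$
be the set of edges with exactly one endpoint in $A$. Then
$\nabla(A\sd B)=\nabla A\sd\nabla B$, and $\nabla A\ne\emptyset$ if $A$ is
finite and nonempty.

Let $\A_k$ be the family of nonempty connected sets of at most $k$ vertices.
For $F\subset E$ we put
$$
\B(F)=\{A\in\A_k:\nabla A\cap F\neq\emptyset\}.
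$$
This family has at most $C|F|$ members, where $C$ depends on $G$ and $k$.

As in \cite[Definition 3]{CD}, $G$ is \emph{$k$-stable} if it has a vertex $v$
of even degree such that all neighbours of $v$ have degree at least $3$, and
$|\nabla A|>d_v$ for all $A\in\B(\nabla\{v\})$ with $|A|\ge2$.

\subsection{Hamiltonian}

The formal Hamiltonian is $-\sum_{e=\{x,y\}}J_e\sigma_x\sigma_y$. We work with
the set of \emph{unsatisfied edges}
$$
W=W(\J,\sigma)=\{e=\{x,y\}\in E:J_e\sigma_x\sigma_y=-1\}.
$$
Flipping the spins of a finite set $A$ turns $\sigma$ into $\sigma^{A}$ and $W$
into $W^A=W\sd\nabla A$. The Hamiltonian changes by $2\delta_A(W)$, where
$$
\delta_A(W)=|\nabla A|-2|\nabla A\cap W| .
$$
If $W$ is finite, then $|W^A|=|W|+\delta_A(W)$. The flip of $A\in\A_k$ is
\emph{lowering}, \emph{neutral} or \emph{raising} according to whether
$\delta_A(W)$ is negative, zero or positive.

\begin{definition}
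Fix $k$. The \emph{class} $[W]$ of $W\subset E$ consists of $W$ and of all the
sets obtained from it by finitely many successive neutral flips. We call $W$
\emph{relaxed} if no member of $[W]$ admits a lowering flip.
\end{definition}

The classes partition the subsets of $E$. Failure to be relaxed is witnessed by
finitely many edges, so the relaxed sets form a closed subset of $\{0,1\}^E$.
The connected components of a finite set $B$ have disjoint edge boundaries.
Therefore, if $W$ is relaxed and $|B|\le k$, with $B$ not necessarily
connected,
\begin{equation}\label{eq:disc}
\delta_B(W)\ge0,\qquad\text{and}\qquad
\delta_B(W)=0\ \Longrightarrow\ W^B\in[W].
\end{equation}

\begin{lemma}\label{lem:subset}
Every subset of a relaxed set is relaxed.
\end{lemma}

\begin{proof}
Let $W$ be relaxed, $U\subset W$ and $A\in\A_k$. Then
$$
\delta_A(U)=\delta_A(W)+2|\nabla A\cap(W\setminus U)|\ge0 .
$$
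If $\delta_A(U)=0$, both terms on the right vanish. Hence $W^A$ is relaxed and
$U^A\subset W^A$. By induction each member of $[U]$ is contained in a relaxed
set, and so it admits no lowering flip.
\end{proof}

\subsection{Dynamics}

A \emph{temperature profile} is a measurable function
$T:[0,\infty)\to[0,\infty)$. The rates are
$$
c_t(\delta)=\frac1{1+e^{4\delta/T(t)}} .
$$
When $T(t)=0$ this is read as $1$, $1/2$ or $0$ for $\delta$ negative, zero or
positive. In all cases $c_t$ is nonincreasing in $\delta$ and $c_t(0)=1/2$.

We use the graphical representation \cite{Harris}. Let $\Pi$ be a Poisson
process of unit intensity on $\A_k\times(0,\infty)\times[0,1]$, independent of
$\J$ and $\sigma(0)$, and write $W(t)=W(\J,\sigma(t))$. At a point
$(A,s,u)\in\Pi$ the set $A$ flips if and only if $u<c_s(\delta_A(W(s^-)))$.
Trajectories are right continuous.

We say that a point $(B,s',u')$ \emph{precedes} $(A,s,u)$ if $s'<s$ and
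$\nabla A\cap\nabla B\ne\emptyset$. For finite $F\subset E$, the \emph{past}
$K(F,t)$ is the smallest subset of $\Pi$ which contains the points $(A,s,u)$
with $A\in\B(F)$ and $s\le t$, and contains all the predecessors of its
members. The expected number of chains of $n$ points in the past, each
preceding the one before and the first having its set in $\B(F)$, is at most
$|F|(C't)^n/n!$ for a constant $C'$. Hence all pasts are finite almost surely.
It follows that the rule above defines a unique trajectory, and that the flips
after time $t$ are determined by $W(t)$ and the points of $\Pi$ after time $t$.

We call this process the $(k,\alpha,\gamma;T)$-\emph{model} on $G$. Let
$\rho_\I$ be the average over $x\in V\cap[0,1)^d$ of the probability that $x$
flips infinitely often, and let $\rho_\F=1-\rho_\I$. By ergodicity these are
the almost sure densities of the two kinds of sites. The type is $\F$, $\M$ or
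$\I$ according to whether $\rho_\I=0$, $0<\rho_\I<1$ or $\rho_\I=1$.

We shall use the continuous-time form of L\'evy's Borel--Cantelli lemma: for a
finite family $\B\subset\A_k$, almost surely,
\begin{equation}\label{eq:levy}
\int_0^\infty\sum_{A\in\B}c_s(\delta_A(W(s)))\,ds=\infty
\quad\Longrightarrow\quad\text{some $A\in\B$ flips infinitely often.}
\end{equation}

\begin{definition}\label{def:fast}
The profile $T$ is \emph{fast decreasing to zero} if, for each $A\in\A_k$,
$$
\lim_{t\to\infty}\ \sup_{\J,\hat\sigma}\
\EE\big(\text{number of raising flips of $A$ after time $t$}
\,\big|\,\J,\ \sigma(t)=\hat\sigma\big)=0 .
$$
\end{definition}

This holds whenever $\int_0^\infty e^{-4/T(t)}dt<\infty$. In particular it
holds if $T\equiv0$, and if $\limsup_{t\to\infty}T(t)\ln t<4$. In
\cite[Definition 1]{CD} the limit is stated for each fixed $\J$. We take it
uniform in $\J$ because the next lemma averages over $\J$. Theorem
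\ref{thm:blinker} holds with either reading (see Remark \ref{rem:pointwise}).

The next lemma is essentially \cite[Lemma 5 and Theorem 7]{CD}, which extend
arguments of \cite{NNS,GNS}. We include a short proof.

\begin{lemma}\label{lem:limit}
Let $T$ be fast decreasing to zero. Then, almost surely,
\begin{itemize}
\item[(a)] each $A\in\A_k$ makes finitely many flips that are not neutral;
\item[(b)] every limit point of $W(t)$, as $t\to\infty$, is relaxed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Definition \ref{def:fast}, the number of raising flips of $A$ has finite
mean. Let $X_t(e,A)$ be the total change in $\mathbf 1_{\{e\in W\}}$ caused by
the flips of $A$ up to time $t$. Let $E^*$ and $\A^*$ be finite sets of
representatives of $E$ and $\A_k$ modulo translations. By translation
invariance,
$$
\sum_{A\in\A^*}\EE\sum_{e\in E}X_t(e,A)
=\sum_{e\in E^*}\EE\sum_{A\in\A_k}X_t(e,A)\ge-|E^*| .
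$$
Now $\sum_eX_t(e,A)$ is the sum of the values of $\delta_A$ over the flips of
$A$ up to time $t$. The positive terms have a total mean that is bounded in
$t$, and each negative term is at most $-1$. So the number of lowering flips
also has finite mean.

(b) Fix $A_1,\dots,A_n\in\A_k$. Let $Z$ be the set of those $W$ for which the
successive flips of $A_1,\dots,A_{n-1}$ are neutral and the following flip of
$A_n$ is lowering. It depends only on the edges of $F=\bigcup_i\nabla A_i$.
Consider the unit time interval after a stopping time $\tau$. With a fixed
positive probability, independently of the past, the points in this interval
with sets in $\B(F)$ have sets $A_1,\dots,A_n$, in this order, and marks
$u<1/2$. If $W(\tau)\in Z$, this produces a lowering flip of $A_n$. By (a) and
the conditional Borel--Cantelli lemma, $W(t)\notin Z$ for all large $t$, almost
surely. The sets $Z$ are open, there are countably many of them, and they cover
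the sets that are not relaxed.
\end{proof}

\section{Conditions for $\rho_\I>0$}

The first lemma holds for every temperature profile. The idea is to perform all
the flips in the past of $F$ at time zero, by changing the initial condition.
After that, no point of $\Pi$ looks at the edges of $F$.

\begin{lemma}\label{lem:energy}
Let $\alpha\in(0,1)$ and $t\ge0$, and let $F\subset E$ be finite. Then the law
of $W(t)\sd F$ is absolutely continuous with respect to the law of $W(t)$.
\end{lemma}

\begin{proof}
Let $\Pi_t$ be the restriction of $\Pi$ to times at most $t$, and let
$K=K(F,t)$. For $0\le s\le t$ let $D_s$ be the symmetric difference of the sets
$\nabla A$, taken over the points $(A,s',u)\in K$ with $s'>s$ at which a flip
occurs. Put
$$
\widetilde W(s)=W(s)\sd D_s\sd F .
$$
At a point of $K$ the changes of $W(s)$ and $D_s$ cancel, so $\widetilde W$
does not move. Let $(B,s,u)\in\Pi_t\setminus K$. By the definition of $K$, the
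set $\nabla B$ is disjoint from $F$ and from $D_s$. Hence
$\delta_B(\widetilde W(s^-))=\delta_B(W(s^-))$, and $\widetilde W$ obeys the
flipping rule at this point. Thus $\widetilde W$ is the trajectory determined
by the pair
\begin{equation}\label{eq:pair}
\big(W(0)\sd D_0\sd F,\ \Pi_t\setminus K\big).
\end{equation}
Since $\widetilde W(t)=W(t)\sd F$, it suffices to prove that the law of
\eqref{eq:pair} is absolutely continuous with respect to that of
$(W(0),\Pi_t)$. This is a form of the deletion tolerance of Poisson processes
(see \cite{HS}).

Let $Z$ be a null set for $(W(0),\Pi_t)$. Fix $n\ge0$ and finite sets
$F'\subset E$ and $\B\subset\A_k$. The multivariate Mecke formula
\cite[Theorem 4.4]{LP} gives
$$
\EE\sum_{p_1,\dots,p_n}\mathbf 1_Z\big(W(0)\sd F',\,
\Pi_t\setminus\{p_1,\dots,p_n\}\big)
=(t|\B|)^n\,\PP\big((W(0)\sd F',\Pi_t)\in Z\big),
$$
where the sum is over $n$-tuples of distinct points of $\Pi_t$ with sets in
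$\B$. The right side is zero, because replacing $W(0)$ by $W(0)\sd F'$ amounts
to reversing finitely many interactions, and $0<\alpha<1$. There are countably
many triples $(n,F',\B)$, and $K$ and $D_0$ are finite. So \eqref{eq:pair} lies
in $Z$ with probability zero.
\end{proof}

\begin{definition}
A \emph{$k$-blinker} of $G$ is a finite relaxed set $U\subset E$ whose class
$[U]$ is finite and has at least two members.
\end{definition}

The scheme of the next proof is taken from \cite[Theorem 2]{CD}: assume
fixation, insert a structure that keeps flipping, and compare the rates around
it. The new ingredient is Lemma \ref{lem:energy}.

\begin{theorem}\label{thm:blinker}
Consider a $(k,\alpha,\gamma;T)$-model on a $d$-graph $G$, with $d,k\in\N$,
$\alpha\in(0,1)$, $\gamma\in[0,1]$ and $T$ fast decreasing to zero, possibly
$T\equiv0$. If $G$ has a $k$-blinker, then $\rho_\I>0$.
\end{theorem}

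\begin{proof}
Suppose that $\rho_\I=0$. Let $U$ be a $k$-blinker, and define the finite sets
$$
E_0=\bigcup_{U'\in[U]}U',\qquad \B_0=\B(E_0),\qquad
E_1=\bigcup_{A\in\B_0}\nabla A,\qquad \B_1=\B(E_1).
$$
Then $E_0\subset E_1$ and $\B_0\subset\B_1$. For $t>0$ let $(W'(s):s\ge t)$ be
the trajectory driven by the same process $\Pi$ and started from
$$
W'(t)=(W(t)\setminus E_1)\cup U .
$$
We have $W'(t)=W(t)\sd F$ for one of the finitely many sets $F\subset E_1$. By
Lemma \ref{lem:energy}, the law of $W'(t)$ is absolutely continuous with
respect to that of $W(t)$. Both are independent of the points of $\Pi$ after
time $t$. Since $\rho_\I=0$, we conclude that
\begin{equation}\label{eq:fix}
\text{almost surely every set flips finitely often in }W'.
\end{equation}

Consider the events
\begin{align*}
H_1&=\{\text{no set of $\B_1$ flips in $W$ after time $t$}\},\\
H_2&=\{\text{no set of $\B_0$ makes a raising flip in $W'$ after time $t$}\}.
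\end{align*}
As $t\to\infty$, $\PP(H_1)\to1$ because $\rho_\I=0$, and $\PP(H_2)\to1$ by
Definition \ref{def:fast}. Fix $t$ such that $\PP(H_1\cap H_2)>0$. We claim
that on $H_1\cap H_2$, for all $s\ge t$,
\begin{equation}\label{eq:claim}
W'(s)=(W(s)\setminus E_1)\cup U(s)\quad\text{with }U(s)\in[U].
\end{equation}
A point whose set is not in $\B_1$ reads and changes only edges outside $E_1$,
where the two trajectories agree. So \eqref{eq:claim} is preserved between
consecutive points with sets in $\B_1$, and the times of these points do not
accumulate. Let $(A,s,u)$ be one of them, and assume \eqref{eq:claim} before
time $s$. On $H_1$ the set $A$ does not flip in $W$. There are two cases.
\begin{itemize}
\item $A\notin\B_0$. Then $\nabla A$ is disjoint from $U(s^-)$, so
$\nabla A\cap W'(s^-)\subset\nabla A\cap W(s^-)$. Hence
$$
c_s(\delta_A(W'(s^-)))\le c_s(\delta_A(W(s^-)))\le u,
$$
and $A$ does not flip in $W'$ either.
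\item $A\in\B_0$. Then $\nabla A\subset E_1$, so
$\delta_A(W'(s^-))=\delta_A(U(s^-))\ge0$. On $H_2$ a flip can occur only if it
is neutral, and then it replaces $U(s^-)$ by another member of $[U]$.
\end{itemize}
This proves \eqref{eq:claim}.

Each member of $[U]$ admits a neutral flip, because the class has at least two
members. The flipped set must belong to $\B_0$. So on $H_1\cap H_2$ the total
flip rate of $\B_0$ in $W'$ is at least $1/2$ at all times after $t$. By
\eqref{eq:levy}, applied to $W'$, this contradicts \eqref{eq:fix}.
\end{proof}

\begin{corollary}\label{cor:stable}
A $k$-stable $d$-graph has a $k$-blinker. Hence \cite[Theorem 2]{CD} holds
without the hypothesis that $T$ is positive.
\end{corollary}

\begin{proof}
Let $v$ be as in the definition of $k$-stability, and let $U$ consist of half
of the edges at $v$. Then $\delta_{\{v\}}(U)=0$. For any other $A\in\A_k$ we
have $\delta_A(U)>0$. Indeed, this is clear if $\nabla A$ contains no edge at
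$v$. Otherwise, either $A=\{x\}$ with $x$ adjacent to $v$ and
$\delta_A(U)\ge d_x-2>0$, or $|A|\ge2$ and $\delta_A(U)\ge|\nabla A|-d_v>0$.
The same applies to $\nabla\{v\}\setminus U$. So these two sets form a class
and are relaxed.
\end{proof}

\begin{rem}\label{rem:pointwise}
In the proof of Theorem \ref{thm:blinker} we have $W'(t)=W(\J',\sigma(t))$,
where $\J'$ agrees with $\J$ outside $E_1$. Given $\J$, there are finitely many
such $\J'$. By dominated convergence, $\PP(H_2)\to1$ even if the limit in
Definition \ref{def:fast} holds only for each fixed $\J$.
\end{rem}

We now prove that the condition of Theorem \ref{thm:blinker} is also necessary.

\begin{theorem}\label{thm:main}
Consider a $(k,\alpha,\gamma;T)$-model on a $d$-graph $G$, with $d\ge2$,
$k\in\N$, $\alpha\in(0,1)$, $\gamma\in[0,1]$ and $T$ fast decreasing to zero,
possibly $T\equiv0$. The following are equivalent.
\begin{itemize}
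\item[(i)] The model is not of type $\F$.
\item[(ii)] For some $A\in\A_k$ there is a relaxed set $U\subset\nabla A$ with
$2|U|=|\nabla A|$.
\item[(iii)] $G$ has a $k$-blinker.
\end{itemize}
In particular, whether the model is of type $\F$ depends only on $G$ and $k$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:blinker} shows that (iii) implies (i).

Assume (i). By Lemma \ref{lem:limit}(a), with positive probability some
$A\in\A_k$ makes infinitely many neutral flips. Let $W$ be a limit point of
$W(t)$ along the times of these flips. Then $\delta_A(W)=0$, and $W$ is relaxed
by Lemma \ref{lem:limit}(b). By Lemma \ref{lem:subset}, $U=W\cap\nabla A$
satisfies (ii).

Assume (ii). Among the finite relaxed sets that admit a neutral flip, choose
$U$ of least cardinality $m$. Then $m\ge1$. We prove (iii) by showing that
$[U]$ is finite.

Each $U'\in[U]$ is relaxed, has $m$ elements, and admits a neutral flip of some
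$A\in\A_k$. The set $U'\cap\nabla A$ admits the same neutral flip and is
relaxed by Lemma \ref{lem:subset}. By the choice of $m$, we get
$U'\subset\nabla A$. So $[U]$ has finitely many members up to translation.

Suppose that $[U]$ is infinite. Then any given cycle of $G$ is disjoint from
some member of $[U]$. Flips preserve the parity of the intersection with a
cycle, so $U$ meets every cycle in an even number of edges. Therefore
$U=\nabla S_0$ for some $S_0\subset V$. The graph $G$ is quasi-isometric to
$\Z^d$, and so it has one end, as $d\ge2$. Replacing $S_0$ by its complement if
necessary, we may thus assume that $S_0$ is finite.

Now each member of $[U]$ equals $\nabla S$ for a unique finite set $S$. There
are infinitely many of these sets $S$, but finitely many up to translation, so
one of them is disjoint from $S_0$. Hence there are $A_1,\dots,A_n\in\A_k$ such
that the sets $S_j=S_{j-1}\sd A_j$ satisfy $\nabla S_j\in[U]$ and
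$S_n\cap S_0=\emptyset$.

Let $I_j=S_0\cap\dots\cap S_j$. We show by induction that $\nabla I_j\in[U]$.
Assume this for $j-1$ and put $B=I_{j-1}\setminus S_j$. Then $B\subset A_j$, so
$|B|\le k$. Moreover $I_{j-1}\sd B=I_{j-1}\cap S_j=I_j$ and
$S_j\sd B=I_{j-1}\cup S_j$. The submodularity of $S\mapsto|\nabla S|$ gives
$$
\delta_B(\nabla I_{j-1})+\delta_B(\nabla S_j)
=|\nabla(I_{j-1}\cap S_j)|+|\nabla(I_{j-1}\cup S_j)|
-|\nabla I_{j-1}|-|\nabla S_j|\le0 .
$$
By \eqref{eq:disc}, both terms on the left vanish and $\nabla I_j\in[U]$. For
$j=n$ we obtain $\emptyset\in[U]$, which contradicts $m\ge1$.
\end{proof}

\begin{rem}
The criterion can be checked in finitely many steps. Up to translation, there is
a finite number $N$ of sets consisting of half of the edges of some $\nabla A$,
$A\in\A_k$. If a blinker exists, the proof gives one whose class contains only
such sets. A finite class cannot contain both $U$ and $U+z$ with $z\neq0$, since
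it would then contain every $U+nz$. So it suffices to explore at most $N+1$
members of the class of each of the $N$ candidates.

The hypothesis $d\ge2$ cannot be dropped. The graph $\LL_1$ has no
$1$-blinker, but the $(1,\alpha,1/2;0)$-model on it is of type $\I$
\cite[Proposition 1]{GNS}.
\end{rem}

\begin{corollary}\label{cor:parity}
Assume the hypotheses of Theorem \ref{thm:main}.
\begin{itemize}
\item[(a)] If $\lambda=\min\{|\nabla A|:A\in\A_k\}$ is even, then $\rho_\I>0$.
This holds for every $k$ when all degrees are even.
\item[(b)] Let $k=1$ and let $G$ have no vertex of degree one. The model is of
type $\F$ if and only if all degrees are odd. It is of type $\M$ if both
parities occur.
\end{itemize}
\end{corollary}

\begin{proof}
(a) A set of $\lambda/2$ edges admits no lowering flip, and neutral flips
preserve its cardinality. So it is relaxed, and condition (ii) holds. If all
degrees are even, then every $|\nabla A|$ is even.

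(b) A vertex of odd degree has no neutral flip, so it fixates by Lemma
\ref{lem:limit}(a), as observed in \cite{NNS}. Suppose that some degree is
even. If a vertex has degree $2$, then (a) applies. Otherwise $G$ is
$1$-stable.
\end{proof}

\begin{example}\label{ex:mono}
Conjecture $(ii)$ of \cite{CD} states that the type is nondecreasing in $k$ for
the order $\F<\M<\I$. Here is a counterexample, for all $\alpha$, $\gamma$ and
$T$ as in Theorem \ref{thm:main}. Attach to each vertex $x$ of $\LL_2$ four new
vertices $v,a,b,b'$ and the new edges $\{x,v\}$, $\{v,a\}$, $\{a,b\}$,
$\{a,b'\}$. The vertex $v$ shows that this $2$-graph is $1$-stable. It also has
vertices of odd degree, so for $k=1$ the type is $\M$.

Let $k=2$. No relaxed set contains $\{a,b\}$ or $\{a,b'\}$, since the flip of
the leaf would be lowering. No relaxed set contains $\{v,a\}$, since the flip
of the pair $a,b$ would be neutral and would make $\{a,b'\}$ unsatisfied. By
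flipping $v$ we see in the same way that no relaxed set contains $\{x,v\}$. If
$W$ is relaxed and $\delta_A(W)=0$, it follows that $\nabla A\subset W\cup W^A$
contains no new edge. This forces $|A|\ge5$. So condition (ii) fails, and for
$k=2$ the type is $\F$.
\end{example}

On the cubic lattice no condition on the temperature is needed.

\begin{theorem}\label{thm:anyT}
Let $d\ge2$, $k\in\N$, $\alpha\in(0,1)$ and $\gamma\in[0,1]$, and let $T$ be
any temperature profile. Then the $(k,\alpha,\gamma;T)$-model on $\LL_d$ has
$\rho_\I>0$.
\end{theorem}

\begin{proof}
Suppose first that $\int_0^\infty c_s(2d-2)\,ds=\infty$. With positive
probability a given plaquette is \emph{frustrated}, that is, the product of its
four interactions is $-1$. Then at all times one of its edges is unsatisfied,
and one of its vertices $x$ has $\delta_{\{x\}}\le2d-2$. The conclusion follows
from \eqref{eq:levy}.

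Suppose now that the integral is finite. Let $U$ be any set of $d$ edges at the
origin $O$. We claim that
\begin{equation}\label{eq:gap}
\delta_A(U)\ge2d-2\qquad\text{for all }A\in\A_k,\ A\ne\{O\}.
\end{equation}
If $|A|=1$, then $\nabla A$ contains at most one edge of $U$. If $|A|\ge2$,
then $A$ contains two adjacent vertices. So it meets at least one lattice line
in one direction, and at least two in each of the other directions. Each such
line contains two edges of $\nabla A$. Thus $|\nabla A|\ge4d-2$, and
\eqref{eq:gap} follows.

Hence $U$ is a $k$-blinker, with class $\{U,\nabla\{O\}\setminus U\}$. Repeat
the proof of Theorem \ref{thm:blinker} with
$$
H_2=\{\text{no point $(A,s,u)\in\Pi$ has $A\in\B_0$, $s>t$ and
$u<c_s(2d-2)$}\}.
$$
The probability of this event tends to one as $t\to\infty$. By \eqref{eq:gap}
it excludes a raising flip in the second case of the proof of
\eqref{eq:claim}, which is the only place where $H_2$ was used.
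\end{proof}

\section{Conditions for $\rho_\F>0$}\label{sec:F}

Throughout this section $\alpha\in(0,1)$, $\gamma\in[0,1]$, and $T$ is fast
decreasing to zero, possibly $T\equiv0$. The first lemma reduces the problem to
a deterministic statement about a single choice of the interactions.

\begin{lemma}\label{lem:frozen}
Let $\hat\J\in\{-1,+1\}^E$, and let $\xi:\{-1,+1\}^V\to V$ depend on finitely
many spins. Suppose that
\begin{equation}\label{eq:good}
\xi(\sigma)\notin A\quad\text{and}\quad\xi(\sigma^A)=\xi(\sigma)
\end{equation}
whenever $W(\hat\J,\sigma)$ is relaxed and the flip of $A\in\A_k$ is neutral
for it. Then $\rho_\F>0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite set containing the range of $\xi$ and the sites on
which $\xi$ depends. Call a pair $(\J,\sigma)$ \emph{bad} if \eqref{eq:good}
fails for some $A\in\A_k$ with $\delta_A(W(\J,\sigma))=0$. Such an $A$ must
meet $\Lambda$, so being bad depends on finitely many coordinates. The bad
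pairs with $W(\J,\sigma)$ relaxed therefore form a compact set, and it contains
no pair with $\J=\hat\J$. By compactness, there is a finite $F\subset E$ such
that it contains no pair with $\J=\hat\J$ on $F$.

With positive probability $\J=\hat\J$ on $F$. On this event, almost surely,
$(\J,\sigma(t))$ is not bad for large $t$, by Lemma \ref{lem:limit}(b). By
Lemma \ref{lem:limit}(a), for large $t$ all the flips that meet $\Lambda$ are
neutral. So $\xi(\sigma(t))$ is eventually a fixed site of $\Lambda$, and this
site stops flipping.
\end{proof}

We start with $\LL_2$, where we use the contour representation of \cite{GNS}.
We identify the dual lattice with $\Z^2$ and regard $W$ as a set of dual edges.
A site of $\LL_2$ is a unit square of the dual lattice, and its flip switches
the four sides. The dual vertices of odd degree in $W$ are the frustrated
plaquettes. They depend only on $\J$, and any set of plaquettes is the
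frustrated set of some $\J$.

A path is \emph{monotone} if it has no two steps in opposite directions. For a
finite monotone path $\pi$, let $R(\pi)$ be the closed rectangle, possibly
degenerate, spanned by its ends. A \emph{U-turn} is a path made of one step,
then a straight perpendicular segment, then a step opposite to the first. The
next lemma is a restatement of \cite[Lemmas 8--10]{GNS}.

\begin{lemma}\label{lem:walls}
Let $W$ be a relaxed set in $\LL_2$, and let $\pi\subset W$ be a finite
monotone path.
\begin{itemize}
\item[(a)] The set $W\setminus\pi$ has no edge in $R(\pi)$, and
$(W\setminus\pi)\cup\pi'\in[W]$ for each monotone path $\pi'$ with the same
ends as $\pi$.
\item[(b)] No vertex of odd degree lies in the interior of $R(\pi)$.
\item[(c)] $W$ contains no U-turn and no cycle, and every path in $W$ is
monotone.
\end{itemize}
\end{lemma}

\begin{proof}
One passes from $\pi$ to $\pi'$ by repeatedly replacing two consecutive sides
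of a unit square with the other two. At each step the other two sides are
satisfied, since otherwise the flip of the square would be lowering. So each
step is a neutral flip, and $\pi'$ is disjoint from $W\setminus\pi$. Every edge
of $R(\pi)$ lies on some $\pi'$, which proves (a). By (a), an interior vertex
has degree $0$ or $2$, which is (b). The last edge of a U-turn lies in the
rectangle of the rest of it, so (a) excludes U-turns. Finally, in a cycle or a
non-monotone path, a closest pair of opposite steps delimits a U-turn.
\end{proof}

For $k=1$, $\gamma=1/2$ and $T\equiv0$ the following result is
\cite[Theorem 3]{GNS}.

\begin{theorem}\label{thm:two}
For every $k\in\N$, the $(k,\alpha,\gamma;T)$-model on $\LL_2$ is of type $\M$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:anyT}, it suffices to verify the hypothesis of Lemma
\ref{lem:frozen}. Let $L=k+1$, and choose $\hat\J$ with frustrated set
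$$
\Phi=\{(Li,Lj):i,j\in\Z,\ j\equiv2i\ (\mathrm{mod}\ 5)\}.
$$
In any row or column that meets $\Phi$, the points of $\Phi$ are spaced $5L$
apart. Also, a rectangle with both sides at least $5L$ has in its interior
three points of $\Phi$ lying in distinct rows and distinct columns. Indeed,
four consecutive values of $i$ and of $j$ are available, and $i\mapsto2i$ is
injective modulo $5$.

Let $W=W(\hat\J,\sigma)$ be relaxed. We proceed in four steps.

\smallskip
\emph{Step 1: every vertex has degree at most $2$ in $W$.}
Suppose that $z$ has three edges, say towards west, east and north. An
\emph{arm} is a maximal straight segment of $W$ issuing from $z$. It
\emph{turns} if it is finite and $W$ has a perpendicular edge at its far end.
An arm that does not turn is infinite or ends in $\Phi$. Since there are no
U-turns, the northern arm does not turn, neither horizontal arm turns north,
and the two horizontal arms do not both turn south.

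If $z$ has degree $3$, then $z\in\Phi$, and two perpendicular arms do not turn.
If $z$ has degree $4$, then no arm turns, as each can play the role of the
northern one. In both cases $W$ contains a horizontal and a vertical segment of
length $5L$, both containing $z$. The square they span has an interior point of
$\Phi$ that lies on neither segment. This point is interior to the rectangle of
an L-shaped path in $W$ with corner $z$, contrary to Lemma \ref{lem:walls}(b).

Hence the components of $W$ are monotone paths, possibly infinite, which we
call \emph{walls}. Their ends are exactly the points of $\Phi$. The same holds
for every member of $[W]$.

\smallskip
\emph{Step 2: if $\pi_1$ and $\pi_2$ are finite subpaths of different walls,
then $R(\pi_1)\cap R(\pi_2)=\emptyset$.}
Otherwise the two rectangles share a vertex $z$. Apply Lemma
\ref{lem:walls}(a) twice, to reroute first $\pi_1$ and then $\pi_2$ through
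$z$. The two rerouted walls are edge-disjoint, and at most one of them ends at
$z$. So $z$ has degree at least $3$ in a member of $[W]$, contrary to Step 1.

\smallskip
\emph{Step 3: the wall starting at $p\in\Phi$ has length less than $10L$.}
Otherwise, the rectangle of its first $10L$ steps has a side of length at least
$5L$ issuing from $p$. This side contains a point $q\in\Phi$ at distance $5L$
from $p$. By Step 2, $q$ is the other end of the same wall. Being monotone, the
wall then has length $5L$, a contradiction.

Thus the finite walls define a pairing of $\Phi$. Their rectangles are disjoint
and have corners in $L\Z^2$, so they are at mutual $\ell^\infty$-distance at
least $L$.

\smallskip
\emph{Step 4: a frozen site.}
Let $R$ be the rectangle of the wall starting at $(0,0)$. It has a side of
length at least $L$. Choose, by a rule depending only on $R$, a row or column
$S$ of $L$ consecutive unit squares lying outside $R$ along that side, and let
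$\xi(\sigma)$ be the first of them. By Step 3, $\xi(\sigma)$ is determined by
the spins in a fixed finite box. We extend it to all configurations as a
function of these spins.

Let the flip of $A\in\A_k$ be neutral. Then $W^A$ is relaxed, and Steps 1--3
apply to it. The dual edges of $\nabla A$ lie in a square of side $k<L$, which
meets at most one finite wall of $W$. All the other finite walls of $W$ are
walls of $W^A$. So the two pairings of $\Phi$ agree except possibly on two
points, and therefore they are equal. In particular $R$ is unchanged, and
$\xi(\sigma^A)=\xi(\sigma)$.

By Step 2, a dual edge with exactly one endpoint in $R$ belongs neither to $W$
nor to $W^A$. Hence it is not in $\nabla A$. Consecutive squares of $S$ are
separated by such edges, so $A$ contains all of $S$ or none of it. Since
$|S|>k$, we get $\xi(\sigma)\notin A$. This proves \eqref{eq:good}.
\end{proof}

In higher dimension we replace contours by an energy estimate.

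\begin{theorem}\label{thm:high}
For each $d\ge3$ there is $k_0(d)$ such that the $(k,\alpha,\gamma;T)$-model on
$\LL_d$ is of type $\M$ for all $k\ge k_0(d)$.
\end{theorem}

\begin{proof}
Again it suffices to verify the hypothesis of Lemma \ref{lem:frozen}. Below,
$C_1,C_2,C_3$ depend only on $d$. Let $\ell=\lfloor(2k)^{1/d}\rfloor\geq 2$,
and partition $\Z^d$ into the blocks $Q_z=\ell z+\{0,\dots,\ell-1\}^d$,
$z\in\Z^d$. For an edge $e=\{x,x+e_i\}$ put
$$
\hat J_e=\begin{cases}
+1&\text{if $e$ lies inside a block,}\\
(-1)^{x_1+\dots+x_d}&\text{otherwise.}
\end{cases}
$$
Let $W=W(\hat\J,\sigma)$ be relaxed. Let $M_z$ be the set of sites of $Q_z$
that carry the less frequent spin in $Q_z$, with ties broken arbitrarily. Then
$|M_z|\le\ell^d/2\le k$, so \eqref{eq:disc} applies to every subset of $M_z$.
Write $n(S)$ for the number of edges of $W$ with both endpoints in $S$. Thus
$n(Q_z)$ is the number of edges between $M_z$ and $Q_z\setminus M_z$.

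\smallskip
\emph{Step 1: few edges of $Q_0$ are unsatisfied.}
Let $F$ be one of the $2d$ faces of $Q_z$. For $x\in F$ let $\bar x$ be the
neighbour of $x$ across that face. The sites $\bar x$ form a face $\bar F$ of an
adjacent block. Put
$$
g_F(x)=\mathbf 1_{\{x\in M_z\}}\,\hat J_{\{x,\bar x\}}\sigma_x\sigma_{\bar x}.
$$
The inequality $\delta_{M_z}(W)\ge0$ reads
\begin{equation}\label{eq:block}
n(Q_z)\le\sum_F\sum_{x\in F}g_F(x).
\end{equation}
If $x,y\in F$ are adjacent, then
$\hat J_{\{x,\bar x\}}=-\hat J_{\{y,\bar y\}}$. Distinguishing whether none,
one or both of $x,y$ lie in $M_z$, we find
$$
g_F(x)+g_F(y)\le\mathbf 1_{\{\{x,y\}\in W\}}
+2\cdot\mathbf 1_{\{\{\bar x,\bar y\}\in W\}} .
$$
Sum this over the edges of $F$. Each $x$ is counted as many times as its degree
in $F$, and these degrees fall short of $2(d-1)$ by $2(d-1)\ell^{d-2}$ in
total. Since $|g_F|\le1$,
$$
2(d-1)\sum_{x\in F}g_F(x)\le n(F)+2n(\bar F)+2(d-1)\ell^{d-2}.
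$$
As $d\ge3$, inequality \eqref{eq:block} gives
\begin{equation}\label{eq:rec}
n(Q_z)\le2d\,\ell^{d-2}+\frac14\sum_F\big(n(F)+2n(\bar F)\big).
\end{equation}
A block has fewer than $2d^2$ pairs of faces, and two faces share at most
$d\,\ell^{d-2}$ edges. Hence
\begin{equation}\label{eq:faces}
\sum_Fn(F)\le n(Q_z)+2d^3\ell^{d-2}.
\end{equation}
Let $w_z=(4/5)^{\|z\|_1}$ and $N=\sum_zw_z\,n(Q_z)$, which is finite. The
weights of adjacent blocks differ by a factor $5/4$. Multiplying
\eqref{eq:rec} by $w_z$, summing over $z$ and using \eqref{eq:faces}, we get
$$
N\le\frac14\Big(1+2\cdot\frac54\Big)N+C_1\ell^{d-2}
=\frac78N+C_1\ell^{d-2}.
$$
Therefore $n(Q_0)\le N\le8C_1\ell^{d-2}$.

\smallskip
\emph{Step 2: the set $M_0$ is small.}
Join each $x\in M_0$ to each $y\in Q_0\setminus M_0$ by the path that adjusts
the coordinates one at a time, in order. Each of these paths uses an
unsatisfied edge of $Q_0$, and each edge is used by at most $\ell^{d+1}$ paths.
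So $|M_0|\,\ell^d/2\le\ell^{d+1}n(Q_0)$, and
\begin{equation}\label{eq:small}
|M_0|\le C_2\,\ell^{d-1}.
\end{equation}

\smallskip
\emph{Step 3: the set $M_0$ stays near the boundary of $Q_0$.}
We use a discrete form of the classical density estimate for minimal surfaces.
Let $x\in M_0$ and $B_j=x+\{-j,\dots,j\}^d$, and suppose that
$B_r\subset Q_0$. Put $S_j=M_0\cap B_j$ and $v_j=|S_j|$, and let $j<r$. By
\eqref{eq:disc}, at least half of the edges of $\nabla S_j$ are satisfied. Each
of these leads to a site of $S_{j+1}\setminus S_j$, and such a site has at most
one neighbour in $B_j$. Thus
$$
v_{j+1}-v_j\ge\tfrac12|\nabla S_j|\ge v_j^{1-1/d}.
$$
The last inequality holds because some coordinate projection of $S_j$ has at
least $v_j^{1-1/d}$ points \cite{LW}. For $a=v_j^{1/d}\ge1$ we deduce
$$
v_{j+1}^{1/d}\ge a\,(1+1/a)^{1/d}\ge a+\frac ad\ln(1+1/a)\ge a+\frac1{2d}.
$$
Hence $|M_0|\ge v_r\ge(r/2d)^d$, and \eqref{eq:small} gives
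$r\le C_3\ell^{1-1/d}$.

\smallskip
Consequently there is a cube $Q'\subset Q_0$, which does not depend on $\sigma$
and has side at least $\ell-2C_3\ell^{1-1/d}-2$, that is disjoint from $M_0$.
So $\sigma$ is constant on $Q'$. As $k\to\infty$ we have $|Q'|/k\to2$. Choose
$k_0(d)$ such that $|Q'|>k$ for all $k\ge k_0(d)$. If the flip of $A\in\A_k$ is
neutral, then $W^A$ is relaxed and $\sigma^A$ is also constant on $Q'$. Since
$|A|<|Q'|$, this forces $A\cap Q'=\emptyset$. Thus \eqref{eq:good} holds with
$\xi$ identically equal to a site of $Q'$.
\end{proof}

\section{Conclusions}

For $d\ge2$, $\alpha\in(0,1)$ and a temperature that is zero or fast
decreasing to zero, the model is of type $\F$ exactly when the graph has no
$k$-blinker. The parameters $\alpha$, $\gamma$ and $T$ play no role in this,
and the dependence on $k$ need not be monotone. On the cubic lattice the
results can be summarized as follows.
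\begin{center}
\begin{tabular}{l|l|l}
Lattice and flipping sets & Known from \cite{GNS,CD} & This paper\\ \hline
$\LL_2$, $k=1$ & $\M$ for $T\equiv0$ & $\M$\\
$\LL_2$, $k\ge2$ & not $\F$ for $T>0$ & $\M$\\
$\LL_d$, $d\ge3$, $k\ge k_0(d)$ & not $\F$ for $T>0$ & $\M$\\
$\LL_d$, $d\ge3$, $k<k_0(d)$ & not $\F$ for $T>0$ & not $\F$, for every $T$
\end{tabular}
\end{center}

Three problems remain open.
\begin{itemize}
\item[$(i)$] We expect type $\M$ in the last line of the table as well. For
$k=1$ this is the remaining half of the problem in \cite{GNS}. The proof of
Theorem \ref{thm:high} does not reach it, because it compares configurations
that differ on a large part of a block.
\item[$(ii)$] To complete Conjecture $(i)$ of \cite{CD} for $d\ge2$, one would
have to show that the choice between $\M$ and $\I$ also depends only on $G$ and
$k$.
\item[$(iii)$] For $d=1$ a blinker is sufficient but not necessary for
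$\rho_\I>0$. We do not know an exact criterion in this case.
\end{itemize}

\end{document}
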